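\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Dc}{\overline{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Approximation on locally convexifiable domains]
{Approximation and Interpolation on Locally Convexifiable Domains in $\cx^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Notation}
We prove a Mergelyan theorem, for functions and for manifold-valued maps, on a class of weakly pseudoconvex domains in $\cx^n$, $n\geq2$. There is no restriction on the type of the boundary points, on the rank of the Levi form, or on the size of the set where it degenerates.

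Let $K\subset\cx^n$ be compact and let $X$ be a complex manifold. We write $\A(K,X)$ for the continuous maps $K\to X$ that are holomorphic in the interior of $K$, and $\Oh(K,X)$ for those that extend holomorphically to a neighborhood of $K$. The target is omitted when it is $\cx$. Chakrabarti \cite{Ch} introduced three properties for planar $K$. They make sense in any dimension:
\begin{itemize}
\item[$A_1$:] $\Oh(K)$ is uniformly dense in $\A(K)$.
\item[$A_2$:] For every $X$ and every finite $\mathcal P\subset K$, each $f\in\A(K,X)$ is a uniform limit of maps in $\Oh(K,X)$ that agree with $f$ on $\mathcal P$.
\item[$A_3$:] For every holomorphic submersion $\phi:X\to\cx^n$ and every finite $\mathcal P\subset K$, each section $f\in\A(K,X)$ of $\phi$ is a uniform limit of sections in $\Oh(K,X)$ that agree with $f$ on $\mathcal P$.
\end{itemize}
Passing to graphs shows that $A_3\Rightarrow A_2$, and clearly $A_2\Rightarrow A_1$.

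Throughout, $D\Subset\cx^n$ is a domain with $\mathcal C^\infty$ boundary, and $\A^\infty(\Dc)=\A(\Dc)\cap\mathcal C^\infty(\Dc)$. We call $D$ \emph{locally convexifiable} if every boundary point has a neighborhood $U$, and a biholomorphism $\Phi$ from $U$ onto an open subset of $\cx^n$, such that $\Phi(U\cap D)$ is convex. Such a domain is pseudoconvex. Its boundary may contain complex manifolds and Levi-flat open sets.

The compact set $K$ is \emph{$s$-H-convex} (compare \cite{SS}) if for some $s\geq 1$ and all small $\eps>0$ there is a pseudoconvex open set $\Omega_\eps$ with
\[
\{\dist(\cdot,K)<\eps^s\}\subset\Omega_\eps\subset\{\dist(\cdot,K)<\eps\}.
\]
We put $\xi\cdot v=\sum\xi_jv_j$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Known results}
The question raised in \cite{Ch} was whether $A_1$ implies its nonlinear versions. For compact sets in Riemann surfaces, approximation of functions is now known to imply approximation of maps; see Poletsky \cite{Po} and Forstneri\v c \cite{Fo}. The key is the following result.

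\begin{proposition}[{\cite[Theorem 3.1]{Po}}]\label{poletsky}
Let $K\subset\cx^n$ be a compact set with a basis of Stein neighborhoods, and let $f\in\A(K,X)$. Suppose that every point of $K$ has a neighborhood $U$ such that $f$ is a uniform limit on $K\cap\overline U$ of maps in $\Oh(K\cap\overline U,X)$. Then the graph of $f$ has a basis of Stein neighborhoods in $\cx^n\times X$.
\end{proposition}

For $K=\Dc$ the local hypothesis always holds, as one sees by translating $f$ along the normal. In several variables the difficulty is therefore property $A_1$ itself.

Henkin, Kerzman and Lieb proved $A_1$ for strictly pseudoconvex domains, which are the domains that are locally biholomorphic to \emph{strongly} convex ones. Drinovec Drnov\v sek and Forstneri\v c \cite{DDF} extended this to manifold-valued maps and to sections. The worm domain of Diederich and Forn\ae ss \cite{DF1} shows that pseudoconvexity is not enough: its closure has no Stein neighborhood basis, and $A_1$ fails. Since the 1970s it has been a basic problem to decide which weakly pseudoconvex domains have property $A_1$. We refer to \cite{FFW} for a survey.

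The closest earlier results are those of Forn\ae ss and Nagel \cite{FN}, Beatrous and Range \cite{BR}, and Cho \cite{Cho}. They rest either on a global hypothesis along the weakly pseudoconvex set, such as the existence of a holomorphic vector field pointing out of the domain, or on finite type together with uniform estimates for $\dbar$. Uniform estimates fail on some smooth pseudoconvex domains \cite{Si1}. A convex domain has property $A_1$ by dilation, but dilations in different charts do not fit together.

\subsection{Domains with property $A_3$}
Our main result needs no global hypothesis.

\begin{theorem}\label{smooth}
Let $D\Subset\cx^n$ be a locally convexifiable domain with $\mathcal C^\infty$ boundary. Then $\A^\infty(\Dc)$ is uniformly dense in $\A(\Dc)$. It is also dense in the Bergman space $\Oh(D)\cap L^p(D)$ for $1\leq p<\infty$.
\end{theorem}

\begin{theorem}\label{mergelyan}
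Let $D$ be as in Theorem~\ref{smooth}, and suppose that $\Dc$ is $s$-H-convex. Then $\Dc$ has properties $A_1$, $A_2$ and $A_3$.
\end{theorem}

Thus strong convexity in the Henkin--Kerzman--Lieb theorem can be replaced by convexity, provided that $\Dc$ has enough Stein neighborhoods. Some such proviso is necessary, because there are locally convexifiable worm domains (\S\ref{worm}). It holds automatically in the following two cases.

\begin{corollary}\label{cor}
Let $D$ be as in Theorem~\ref{smooth}. Suppose that $\partial D$ contains no nonconstant analytic disc, or that $D$ has a defining function which is plurisubharmonic on $\partial D$. Then $\Dc$ has property $A_3$.
\end{corollary}

\subsection{}
The proof uses no uniform estimate for $\dbar$ on $D$. We solve instead a single $\dbar$-equation, independent of the function to be approximated, along the projectivized conormal bundle
\[
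M_D=\{(a,[\partial\rho(a)]):a\in\partial D\}\subset Z:=\cx^n\times\mathbb P^{n-1}.
\]
Here $\rho$ is a defining function of $D$. Webster \cite{We} observed that $M_D$ is totally real over strictly pseudoconvex points. In general it contains a copy of every complex manifold that lies in $\partial D$.

In \S\ref{patching} we show that $\dbar$ can be solved to infinite order along a compact set whose neighborhoods are locally almost Stein. In \S\ref{tubes} we construct such neighborhoods of $M_D$. This is the only place where convexity is used. In \S\ref{operators} we turn the solution into smoothing operators that almost preserve holomorphic functions. The theorems are deduced in \S\ref{proofs}. We do not settle the case of a general smooth pseudoconvex domain, and \S\ref{problem} states what is missing.

\section{Patching on Good Systems of Tubes}\label{patching}

\subsection{Some definitions}
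Fix a Hermitian metric on $Z$, and let $\pr:Z\to\cx^n$ be the projection. Functions on $\cx^n$ are regarded as functions on $Z$. Let $M\subset Z$ be compact, and let $d_M$ be the distance to $M$. A smooth form is \emph{flat} on $M$ if its coefficients and all their derivatives vanish there.

Open sets $T_\eps\subset Z$, defined for small $\eps>0$, form a \emph{good system of tubes} around $M$ if the following conditions hold.
\begin{enumerate}
\item $\{d_M<\eps^2\}\subset T_\eps\subset\{d_M<\eps^{1/3}\}$.
\item There are open sets $U_1,\dots,U_m\subset\cx^n$ covering $\pr(M)$, and compact subsets $Q_1,\dots,Q_m$ of coordinate charts of $Z$, with this property. For every $\kappa>0$, every sufficiently small $\eps$, and every $i$, there is a Stein open set $W\subset Q_i$ with
\[
T_{\eps^{1+\kappa}}\cap\pr^{-1}(U_i)\subset W\subset T_\eps .
\]
\end{enumerate}
The cover is required to be independent of $\kappa$. We do not assume that $M$ has a Stein neighborhood.

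\subsection{The main result}

\begin{theorem}\label{jets}
Suppose that $M$ has a good system of tubes. For every smooth $\dbar$-closed $(0,1)$-form $\omega$ near $M$ there is $v\in\mathcal C^\infty(Z)$ such that $\omega-\dbar v$ is flat on $M$.
\end{theorem}

Solving on shrinking neighborhoods is an idea of Dufresnoy \cite{Du}, and large strictly plurisubharmonic weights appear in Kohn's work \cite{Ko}. We go through the sets $U_i$ cyclically, and lower the weight wherever the error has just been removed.

\begin{proof}
Choose $\chi_i,\beta_i\in\mathcal C_c^\infty(U_i)$ such that $\beta_i\geq0$, $\chi_i=1$ near $\supp\beta_i$, and $\sum\beta_i\geq1$ near $\pr(M)$. Let $\psi$ be so large a multiple of $|z|^2$ that all the functions $\psi-\beta_1-\dots-\beta_i$ are plurisubharmonic. Let $b$ be an upper bound for $\psi$ near $\pr(M)$. Put $\lambda=1+1/(b+2)$, and fix $\kappa>0$ with $(1+\kappa)^m<\lambda$. Take $\eps_0$ small and set $\eps_l=\eps_{l-1}^{1+\kappa}$. By (2), the sets $T_{\eps_l}$ decrease.

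Write $\|\cdot\|_\varphi$ for the $L^2$ norm with weight $e^{-2\varphi}$. For $l=jm+i$ with $j\geq0$ and $1\leq i\leq m$, put
\[
\varphi_l=\lambda^j(\psi-\beta_1-\dots-\beta_{i-1}).
\]
Starting from $\omega_0=\omega$, we construct smooth $\dbar$-closed forms $\omega_l$ on $T_{\eps_l}$. Let $W$ be the set given by (2) for $i$ and $\eps_{l-1}$. H\"ormander's theorem \cite[Theorem 4.4.2]{Ho} gives a smooth function $g$ on $W$ with $\dbar g=\omega_{l-1}$ and $\|g\|_{\varphi_l}\leq C\|\omega_{l-1}\|_{\varphi_l}$. The constant is independent of $l$ because $W\subset Q_i$. On $T_{\eps_l}$ define
\[
v_l=\chi_ig,\qquad
\omega_l=\omega_{l-1}-\dbar v_l=(1-\chi_i)\omega_{l-1}-g\,\dbar\chi_i .
\]
The form $\omega_l$ vanishes over $\supp\beta_i$. Therefore
\[
\|v_l\|_{\varphi_l}+\|\omega_l\|_{\varphi_l-\lambda^j\beta_i}
\leq C\|\omega_{l-1}\|_{\varphi_l}.
\]
If $i<m$, then $\varphi_l-\lambda^j\beta_i=\varphi_{l+1}$. If $i=m$, then
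\[
\varphi_l-\lambda^j\beta_m\leq\lambda^j(\psi-1)\leq\varphi_{l+1}-\lambda^j .
\]
So the $j$th cycle gains the factor $\exp(-\lambda^j)$. We have $\varphi_l\leq b\lambda^j$ and $1+\dots+\lambda^{j-1}=(b+2)(\lambda^j-1)$. Hence the unweighted norms on $T_{\eps_l}$ satisfy
\begin{equation}\label{decay}
\|v_l\|_0+\|\omega_l\|_0\leq C^l\exp(-2\lambda^j)=O(\eps_l^N)
\quad\text{for every }N .
\end{equation}
The last step uses $(1+\kappa)^m<\lambda$.

It remains to estimate derivatives. Put $V_l=\{d_M<\eps_l^3\}$. A ball of radius $\eps_l^3$ about a point of $V_l$ over $\supp\chi_i$ lies in $V_{l-1}\cap W$. The interior estimates for $\dbar$ on such balls give
\[
\|v_l\|_{\mathcal C^k(V_l)}+\|\omega_l\|_{\mathcal C^k(V_l)}
\leq\eps_l^{-C_k}\bigl(1+\|\omega_{l-1}\|_{\mathcal C^k(V_{l-1})}\bigr).
\]
Since $\eps_1\cdots\eps_l\geq\eps_l^{C}$, the left side is at most $\eps_l^{-C_k'}$. Interpolate between these bounds and \eqref{decay} on balls of radius $\eps_l^3/2$. It follows that every derivative of $v_l$ and of $\omega_l$ is $O(\eps_l^N)$ on $\{d_M<\eps_l^3/2\}$, for every $N$.

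Choose cutoff functions $\theta_l$ supported in this last set and equal to $1$ near $M$, with derivatives of order $k$ bounded by $C_k\eps_l^{-3k}$. Then $v=\sum\theta_lv_l$ converges in $\mathcal C^\infty(Z)$. Near $M$ we have $\omega-\dbar\sum_{l\leq L}\theta_lv_l=\omega_L$, and the jets of $\omega_L$ on $M$ tend to zero.
\end{proof}

\section{Tubes around the Conormal Bundle}\label{tubes}

\subsection{The tubes}
For $a\in\partial D$, let $H_a$ be the complex tangent space of $\partial D$ at $a$. Consider the holomorphic maps $\gamma$ from the unit disc to $\cx^n$ with
\[
\gamma(0)=a,\qquad \gamma'(0)\in H_a,\qquad \dist(\gamma(\cdot),D)\leq\eps,
\]
and let $I_\eps(a)$ be the set of their derivatives $\gamma'(0)$. Let $T_\eps$ be the set of $(z,[\xi])\in Z$ for which there is $a\in\partial D$ with
\[
|z-a|<\eps,\qquad \sup_{v\in I_\eps(a)}|\xi\cdot v|<\eps|\xi| .
\]

\begin{theorem}\label{good}
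If $D$ is locally convexifiable, the sets $T_\eps$ form a good system of tubes around $M_D$.
\end{theorem}

The sets $I_\eps(a)$ are uniformly bounded, and they contain the ball of radius $c\eps^{1/2}$ in $H_a$. So $T_\eps$ is open and
\[
\{d_{M_D}<c\eps\}\subset T_\eps\subset\{d_{M_D}<C\eps^{1/2}\}.
\]
This gives condition (1).

The idea behind (2) is that a complex tangent hyperplane of a convex domain misses every interior point $w$, and that this is a pseudoconvex condition on the hyperplane. To make the condition hold throughout a tube, we displace $w$ by a holomorphic quadratic term. The norms used below are related to McNeal's polydiscs \cite{Mc}. Holomorphic polynomial corrections of a tangent hyperplane were used in the finite type case by Diederich and Forn\ae ss \cite{DF2}.

\subsection{Smooth convex functions}
Fix a boundary point and a convexifying chart at it. For the rest of \S\ref{tubes} we work in this chart. After an affine change of coordinates, the point is $0$, and near $0$
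\[
D=\{\rho_0<0\},\qquad \rho_0=\re z_n+\varphi(z_1,\dots,z_{n-1},\im z_n),
\]
where $\varphi$ is smooth and convex, $\varphi(0)=0$ and $d\varphi(0)=0$. Let $B_R$ be the ball of radius $R$ about $0$. Choose $R$ so small that this description holds near $\overline{B_{10R}}$, with $|d\varphi|\leq1/10$ and $e^{\rho_0}\geq1/2$ there. We use the convex defining function $\rho=e^{\rho_0}-1$.

For $z\in B_R$ put
\[
g_z(u)=\rho(z+u)-\rho(z)-d\rho(z)u\geq0 .
\]
Let $\|\cdot\|_{z,\eps}$ be the real norm on $\cx^n$ with unit ball
\[
\{u:|u|\leq R,\ g_z(u)\leq\eps,\ g_z(-u)\leq\eps\}.
\]
It decreases as $\eps$ increases. Put $N_{z,\eps}(u)=\|u\|_{z,\eps}+\|iu\|_{z,\eps}$. For $\eps\leq1$ and $t\in\cx$ we have
\begin{equation}\label{trivial}
|u|/R\leq\|u\|_{z,\eps}\leq C\eps^{-1/2}|u|,\qquad
\|tu\|_{z,\eps}\leq|t|\,N_{z,\eps}(u).
\end{equation}

For $a\in\partial D\cap B_R$ let $\xi^a=2\partial\rho(a)$. Then $\re(\xi^a\cdot u)=d\rho(a)u$, and the last component satisfies $\re\xi^a_n=1$ and $|\im\xi^a_n|\leq1/10$. If $x=d\rho(a)u$ and $|u|\leq R$, the convexity of $\rho_0$ gives $g_a(u)\geq e^x-1-x\geq cx^2$. Therefore
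\begin{equation}\label{normal}
|\xi^a\cdot u|\leq C\eps^{1/2}N_{a,\eps}(u).
\end{equation}

Fix an integer $k\geq28$ and write
\[
r=\eps^{1/k}.
\]
Constants may now depend on $k$, but not on $\eps$. The next lemma takes the place of a finite type assumption. Up to powers of $r$, it says that a smooth convex function behaves like a polynomial.

\begin{lemma}\label{compare}
Let $z,w\in B_R$ and $0<\eps\leq1$.
\begin{enumerate}
\item[(a)] If $G\geq\eps$ and $g_w(z-w)\leq G$, then
\[
\|u\|_{z,\eps}\leq Cr^{-1}(G/\eps)^{1/2}\|u\|_{w,G}.
\]
\item[(b)] If $G=\eps+g_z(w-z)$, then
\[
\|z-w\|_{w,\eps}\leq Cr^{-1}(G/\eps)^{1/2},\qquad
\|u\|_{z,\eps}\leq Cr^{-2}(G/\eps)^{1/2}\|u\|_{w,\eps}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta\subset\mathbb R^2$ be the triangle with vertices $(1,0)$ and $(0,\pm1)$. Suppose that $F$ has $\mathcal C^k$ norm at most $C$ on $[-2,2]^2$, and that $|F|\leq G$ on $\Delta$, where $G\geq r^k$. We claim that
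\begin{equation}\label{taylor}
|\nabla^2F|\leq CGr^{-2}\quad\text{within distance $r$ of $\Delta$.}
\end{equation}
Indeed, such a point lies within $Cr$ of a disc of radius $cr$ contained in $\Delta$. The Taylor polynomial of $F$ of degree $k-1$ at the center of the disc is bounded by $CG$ on the disc. By the equivalence of norms on polynomials, its second derivatives at the given point are at most $CGr^{-2}$. The remainder contributes at most $Cr^{k-2}\leq CGr^{-2}$.

(a) Let $\|u\|_{w,G}\leq1$, and put $F(s,t)=g_w(s(z-w)+tu)$. By convexity, $0\leq F\leq G$ on $\Delta$. For real $t$ with $|t|\leq r$, \eqref{taylor} gives
\[
g_z(tu)=F(1,t)-F(1,0)-tF_t(1,0)\leq CG(t/r)^2 .
\]
Take $t=\pm cr(\eps/G)^{1/2}$.

(b) Apply \eqref{taylor} to $F(s,t)=g_z(s(w-z))$. Expanding at $s=1$, we get
\[
g_w(s(z-w))\leq CG(s/r)^2\qquad(-r\leq s\leq1).
\]
The choice $s=\pm cr(\eps/G)^{1/2}$ gives the first inequality. The choice $s=1$ lets us apply (a) with $CGr^{-2}$ in place of $G$, which gives the second.
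\end{proof}

We next describe the tubes in the chart. A change of coordinates $\Phi$ acts on $Z$ by $(z,[\xi])\mapsto(\Phi(z),[\xi\Phi'(z)^{-1}])$. Let $T(\eps,A)$ be the set of $(z,[\xi])$ with $z\in B_{R/2}$ for which there is $a\in\partial D\cap B_R$ with
\begin{equation}\label{charttube}
|z-a|\leq A\eps,\qquad
|\xi\cdot v|\leq A\eps|\xi|\,N_{a,\eps}(v)\quad\text{for all }v\in H_a .
\end{equation}

\begin{lemma}\label{invariance}
For small $\eps\leq\eps'$, the following inclusions hold over $B_{R/2}$:
\[
T(\eps,c)\subset T_\eps\subset T(\eps,C),\qquad
T(\eps,A)\subset T\bigl(\eps',\,CA\,\eps^{-1/k}(\eps/\eps')^{1/2}\bigr).
\]
\end{lemma}

\begin{proof}
The last inclusion follows from Lemma~\ref{compare}(a) with $z=w=a$ and $G=\eps'$.

For the other two, note that a change of coordinates alters $\xi\cdot v$ by $O(|z-a||\xi||v|)$. It therefore suffices to prove that
\[
\{v\in H_a:N_{a,\eps}(v)\leq c\}\subset I_\eps(a)\subset\{v\in H_a:N_{a,\eps}(v)\leq C\}.
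\]
If $v\in H_a$ and $N_{a,\eps}(v)\leq c$, then $\rho(a+tv)=g_a(tv)\leq c\eps$ for $|t|\leq1$. So $v\in I_\eps(a)$ if $c$ is small.

Conversely, let $v=\gamma'(0)\in I_\eps(a)$. By the Schwarz lemma there is a fixed $\delta>0$ such that $\gamma(t)$ stays in the chart, within $R$ of $a$, for $|t|\leq\delta$. There we have $\rho\circ\gamma\leq C\eps$. For $|t|\leq1$,
\[
a+\tfrac12\delta tv=\frac1{2\pi}\int_0^{2\pi}\gamma(\delta e^{i\theta})\bigl(1+\re(te^{-i\theta})\bigr)\,d\theta .
\]
The right side is an average with respect to a probability measure. Convexity gives $g_a(\delta tv/2)\leq C\eps$, and hence $N_{a,\eps}(v)\leq C$.
\end{proof}

\subsection{Proof of Theorem~\ref{good}}
Let $\eps$ be small. We omit it from the notation for the norms. For $w\in B_R$, John's theorem gives a real quadratic form $q_w$ with $\|u\|_w^2\leq q_w(u)\leq2n\|u\|_w^2$. Let $S_w$ be the holomorphic quadratic form with
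\[
\re S_w(u)=\tfrac12\bigl(q_w(iu)-q_w(u)\bigr).
\]
The form $h_w(u)=\frac12(q_w(iu)+q_w(u))$ is Hermitian and comparable to $N_w(u)^2$. Moreover,
\begin{equation}\label{quadratic}
\re S_w=h_w-q_w,\qquad |S_w|\leq h_w .
\end{equation}
The inequality follows by applying the identity to $e^{i\theta}u$.

Let $e_n=(0,\dots,0,1)$. For $w\in B_R$ with $\rho(w)\leq-\eps$, and for $\sigma\in\cx$ with $|\sigma|\leq\eps/4$, define a holomorphic vector field by
\[
E_{w,\sigma}(z)=w-z-\bigl(r^5\eps\,S_w(z-w)-\sigma\bigr)e_n .
\]
Let $W'$ be the set of $(z,[\xi])$ such that
\[
z\in B_{R/2},\quad\rho(z)<\eps,\quad\xi_n\neq0,\quad
\xi\cdot E_{w,\sigma}(z)\neq0\ \text{ for all such }w,\sigma .
\]
This is an intersection of pseudoconvex open subsets of $\cx^n\times\cx^{n-1}$. Its interior $W$ is therefore pseudoconvex.

\begin{lemma}\label{sandwich}
For small $\eps$ we have $T(\eps,r^5)\subset W'\subset T(\eps,C)$.
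\end{lemma}

\begin{proof}
\emph{The first inclusion.} Let $z$, $\xi$ and $a$ satisfy \eqref{charttube} with $A=r^5$. Then $\rho(z)<\eps$. By \eqref{trivial}, the restriction of $\xi$ to $H_a$ has norm $O(\eps^{1/2}|\xi|)$. So $|\xi_n|\geq c|\xi|$, and we may normalize $\xi$ by $\xi_n=\xi^a_n$.

For $u\in\cx^n$, the vector $v=u-(\xi^a\cdot u/\xi^a_n)e_n$ lies in $H_a$. By \eqref{trivial} and \eqref{normal}, $N_a(v)\leq CN_a(u)$. Since $(\xi-\xi^a)\cdot u=\xi\cdot v$, we obtain
\begin{equation}\label{eta}
|(\xi-\xi^a)\cdot u|\leq Cr^5\eps N_a(u).
\end{equation}

Fix $w$ and $\sigma$, and put
\[
G=\eps+g_a(w-a),\qquad N=N_w(a-w).
\]
We estimate the terms of $\re\xi\cdot E_{w,\sigma}(z)$ one at a time. First,
\[
\re\xi^a\cdot(w-a)=\rho(w)-g_a(w-a)\leq-G .
\]
Second, \eqref{eta} and Lemma~\ref{compare}(b) give
\[
|(\xi-\xi^a)\cdot(w-a)|\leq Cr^3(\eps G)^{1/2}N\leq G/8+Cr^6\eps N^2 .
\]
Third, \eqref{quadratic} and Lemma~\ref{compare}(b) give
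\[
\re\bigl(\xi_nS_w(a-w)\bigr)\geq\tfrac9{10}h_w(a-w)-q_w(a-w)
\geq cN^2-Cr^{-4}G/\eps .
\]
Finally, $|\sigma\xi_n|\leq\eps/3$ and $|\xi\cdot(a-z)|\leq Cr^5\eps$. Since $N_w(z-a)\leq C\eps^{1/2}$, we also have
\[
|S_w(z-w)-S_w(a-w)|\leq C\eps^{1/2}(1+N^2).
\]
Adding these estimates and using $\eps\leq G$, we find that
\[
\re\xi\cdot E_{w,\sigma}(z)\leq
-\Bigl(1-\frac18-\frac13-Cr\Bigr)G-(c-Cr)\,r^5\eps N^2<0
\]
for small $\eps$. So $(z,[\xi])\in W'$.

\emph{The second inclusion.} Let $(z,[\xi])\in W'$, with $\xi_n=1$. If $\rho(z)\leq-\eps$, then $E_{z,0}(z)=0$, which is excluded. Hence $|\rho(z)|<\eps$, and there is $a\in\partial D$ with $|z-a|\leq C\eps$. It suffices to show, for a large constant $C_1$, that $|\xi\cdot v|<C_1\eps$ whenever $v\in H_a$ and $N_a(v)\leq1/8$.

Suppose that this fails for some $v$. After multiplying $v$ by a complex number of modulus at most one, we have $\xi\cdot v=C_1\eps$, $\|v\|_a\leq1/8$ and $\|iv\|_a\leq1/8$. Put
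\[
w=z+v-C_1\eps e_n .
\]
Then $w\in B_R$ and $\xi\cdot(w-z)=0$. We have $\rho(z+v)\leq g_a(v)+C\eps\leq C\eps$, and the derivative of $\rho$ in the direction $e_n$ is at least $1/2$. We can therefore fix $C_1$ so large that $\rho(w)\leq-\eps$.

Now $g_a(w-a)\leq C\eps$ and $N_a(z-w)\leq C$. Lemma~\ref{compare}(a) gives $N_w(z-w)\leq Cr^{-1}$. So the number $\sigma=r^5\eps S_w(z-w)$ satisfies $|\sigma|\leq Cr^3\eps\leq\eps/4$. But then $\xi\cdot E_{w,\sigma}(z)=\xi\cdot(w-z)=0$, a contradiction.
\end{proof}

Let $\delta\leq\eps r^{14}$. Since $k\geq28$, Lemma~\ref{invariance} gives, over $B_{R/2}$ and for small $\eps$,
\[
T_\delta\subset T(\delta,C)\subset T(\eps,Cr^{11/2})\subset T(\eps,r^5),
\]
and also
\[
T(\eps,C)\subset T(\eps r^{-3},Cr^{1/2})\subset T_{\eps r^{-3}} .
\]
As $T_\delta$ is open, Lemma~\ref{sandwich} yields
\[
T_\delta\cap\pr^{-1}(B_{R/2})\subset W\subset T_{\eps^{1-3/k}}
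\qquad\text{for }\delta\leq\eps^{1+14/k}.
\]
On $W$ we have $|\xi_n|\geq c|\xi|$, so $W$ lies in a fixed compact subset of a chart. Given $\kappa>0$, choose $k$ with $1+14/k\leq(1+\kappa)(1-3/k)$. The ball $B_{R/2}$ does not depend on $k$, and finitely many such coordinate balls cover $\partial D$. This proves condition (2), and with it Theorem~\ref{good}.\qed

\section{Smoothing Operators}\label{operators}

We return to the standard coordinates of $\cx^n$. The following result holds for every smooth pseudoconvex domain.

\begin{theorem}\label{criterion}
Let $D\Subset\cx^n$ be pseudoconvex with $\mathcal C^\infty$ boundary. Suppose that the conclusion of Theorem~\ref{jets} holds for $M=M_D$. Then $\A^\infty(\Dc)$ is dense in $\A(\Dc)$ and in $\Oh(D)\cap L^p(D)$, $1\leq p<\infty$.
\end{theorem}

The operators in the proof are Cauchy--Fantappi\`e integrals. They can also be viewed as pseudodifferential operators realized on a complex contour, as in Sj\"ostrand's calculus \cite{Sj}.

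\subsection{The contour}
Let $\rho\in\mathcal C^\infty(\cx^n)$ be a defining function that equals the signed distance near $\partial D$ and whose gradient $\nn=\nabla\rho$ has length at most $1$ on $\Dc$. Write $\langle\cdot,\cdot\rangle$ for the real inner product on $\cx^n$. For $(z,\xi)\in\Dc\times\cx^n$ put
\[
\Lambda=(1+|\xi|^2)^{1/2},\qquad y=\bar\xi/\Lambda,\qquad
\tau=1-\rho-\langle y,\nn\rangle,
\]
and
\[
\zeta=c_0\,\tau\bigl((1-\rho)y-\nn\bigr),
\]
where $c_0>0$ is small. These functions are smooth, and $\Lambda^{-2}/2\leq1-|y|\leq\tau\leq C$.

\begin{lemma}\label{contour}
If $c_0$ is small enough, then the following hold.
\begin{enumerate}
\item[(a)] For each $\xi$ and $0\leq t\leq1$, the map $z\mapsto z+t\zeta(z,\xi)$ sends $D$ into $D$ and is $2$-bi-Lipschitz.
\item[(b)] $\rho(z+\zeta)\leq-c\Lambda^{-4}$.
\item[(c)] $\re\xi\cdot\zeta\geq c_0\Lambda\tau^2-C$.
\end{enumerate}
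\end{lemma}

\begin{proof}
Near $\partial D$ we have $|\nn|=1$, and so
\begin{equation}\label{tau}
\tau\geq|\rho|+\tfrac12|y-\nn|^2 .
\end{equation}
Hence $|\zeta|^2\leq Cc_0^2\tau^3$ there. Also $\langle\zeta,\nn\rangle\leq c_0\tau(2|\rho|-\tau)$. Taylor's formula gives
\[
\rho(z+t\zeta)\leq-|\rho|+tc_0\tau(2|\rho|-\tau)+Ctc_0^2\tau^3
\leq-\tfrac12\bigl(|\rho|+tc_0\tau^2\bigr).
\]
Away from $\partial D$, the points $z+t\zeta$ stay in a compact subset of $D$. Finally, $\zeta$ has Lipschitz constant $O(c_0)$ in $z$. This proves (a) and (b). Part (c) follows from
\[
\re\xi\cdot\zeta=\Lambda\langle\zeta,y\rangle
=c_0\Lambda\tau\bigl(\tau-(1-\rho)\Lambda^{-2}\bigr).\qedhere
\]
\end{proof}

\subsection{The symbol}
Let $\Sigma=\{(a,\lambda\overline{\nn(a)}):a\in\partial D,\ \lambda>0\}$. This cone projects onto $M_D$, and the function $\ell(z,\xi)=\xi\cdot\nn(z)$ is positive on it. The form $\omega=\dbar\ell/\ell$ involves only the $d\bar z_j$, and is unchanged when $\xi$ is multiplied by a nonzero complex number. It therefore defines a $\dbar$-closed form near $M_D$ in $Z$.

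Choose $v$ so that $\omega-\dbar v$ is flat on $M_D$, and put $u=\log\ell-v$ on a conic neighborhood of $\Sigma$. Cutting off $u-\log|\xi|$ away from $\Sigma$, we obtain a smooth function $u$ on $\Dc\times(\cx^n\setminus\{0\})$ such that
\[
u(z,\lambda\xi)=u(z,\xi)+\log\lambda\quad(\lambda>0),\qquad
\dbar u\text{ is flat on }\Sigma .
\]
Here $\dbar$ acts in both $z$ and $\xi$.

The function $\im u$ is bounded, but it need not be small. So we take a small power of $e^u$. Fix $0<\alpha\leq1/2$ with $\alpha|\im u|\leq\pi/3$. Then $\re e^{\alpha u}\geq c|\xi|^\alpha$. Let $\chi(\xi)$ be a smooth function equal to $0$ for $|\xi|\leq1$ and to $1$ for $|\xi|\geq2$. For $0<h\leq1$ define
\[
m_h=1+\chi\cdot\bigl(\exp(-he^{\alpha u})-1\bigr).
\]
For fixed $h$, this function and its derivatives decay rapidly as $\xi\to\infty$.

By \eqref{tau}, the distance from $(z,\xi/|\xi|)$ to $\Sigma$ is $O(\tau^{1/2})$. Also $\tau\geq1/10$ when $|\xi|\leq2$. So the flatness of $\dbar u$ gives, for all $j$ and $N$,
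\begin{equation}\label{symbol}
|\nabla_z^j\,\dbar_zm_h|+\Lambda\,|\nabla_z^j\,\dbar_\xi m_h|
\leq C_{j,N}\;h\Lambda^\alpha e^{-ch\Lambda^\alpha}\,\tau^N .
\end{equation}

\subsection{Proof of Theorem~\ref{criterion}}
For $f\in\Oh(D)\cap L^1(D)$ and $z\in\Dc$ put
\[
P_hf(z)=\pi^{-n}\int_{\cx^n}m_h\,e^{-\xi\cdot\zeta}f(z+\zeta)\,J\,dV(\xi),
\qquad J=\det\Bigl(\frac{\partial\zeta_j}{\partial\bar\xi_k}\Bigr).
\]
By Lemma~\ref{contour}(b) and the Cauchy estimates, each derivative of $f(z+\zeta)$ grows at most polynomially in $\Lambda$. Hence $P_hf\in\mathcal C^\infty(\Dc)$.

Let $J_{jk}$ be the cofactors of the matrix $(\partial\zeta_j/\partial\bar\xi_k)$. They are $O(\Lambda^{1-n})$ and satisfy $\sum_k\partial J_{jk}/\partial\bar\xi_k=0$. This has two consequences. If $F_1,\dots,F_n$ are holomorphic functions of $(\xi,\zeta)$, then
\begin{equation}\label{div1}
\Bigl(\sum_j\frac{\partial F_j}{\partial\zeta_j}\Bigr)J
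=\sum_{j,k}\frac{\partial}{\partial\bar\xi_k}(F_jJ_{jk}).
\end{equation}
If $F$ is holomorphic in $(z,\xi,\zeta)$, and $\delta$ denotes either $\partial/\partial\bar z_l$ or differentiation in an additional parameter on which $\zeta$ depends, then
\begin{equation}\label{div2}
\delta(FJ)=\sum_{j,k}\frac{\partial}{\partial\bar\xi_k}(F\,\delta\zeta_j\,J_{jk}).
\end{equation}
We use these identities with $F=e^{-\xi\cdot\zeta}f(z+\zeta)$. Integration by parts in $\xi$ is permitted by the rapid decay of $m_h$. We will also use the elementary bound
\begin{equation}\label{gain}
\tau^{2N}e^{-cx\tau^2}\leq C_N(1+x)^{-N}\qquad(x\geq0).
\end{equation}

\emph{Step 1: $\dbar P_hf\to0$ in $\mathcal C^\infty(\Dc)$ as $h\to0$.} By \eqref{div2},
\begin{equation}\label{error}
\delta P_hf=\pi^{-n}\int F\Bigl(J\,\delta m_h-\sum_{j,k}\frac{\partial m_h}{\partial\bar\xi_k}\,\delta\zeta_j\,J_{jk}\Bigr)dV .
\end{equation}
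Take $\delta=\partial/\partial\bar z_l$. By \eqref{symbol} and Lemma~\ref{contour}, any fixed $z$-derivative of the integrand is at most
\[
C_N\,h\,\Lambda^{L}\tau^{2N}e^{-c_0\Lambda\tau^2},
\]
where $L$ does not depend on $N$. Take $N$ large. By \eqref{gain}, the integral is $O(h)$.

\emph{Step 2: $P_h1=1+O(h)$ uniformly on $\Dc$.} Replace $\zeta$ by $(1-t)\zeta+ty$, where $0\leq t\leq1$. Since $\xi\cdot y\geq\Lambda-1$, the bound $\re\xi\cdot\zeta\geq c\Lambda\tau^2-C$ persists. By \eqref{error} with $f=1$ and $\delta=\partial/\partial t$, the integral changes by $O(h)$ along this homotopy. When $\zeta=y$, we may replace $m_h$ by $1$ with a further error $O(h)$, because $|m_h-1|\leq Ch\Lambda^\alpha$.

Now write $x=|\xi|^2$ and $y=\bar\xi\,\psi(x)$, where $\psi(x)=(1+x)^{-1/2}$. Then $J=\psi^{n-1}(x\psi)'$, and the remaining integral is
\[
\frac1{(n-1)!}\int_0^\infty e^{-x\psi}(x\psi)^{n-1}(x\psi)'\,dx=1 .
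\]

\emph{Step 3: $P_hf\to f$.} Let $z\in D$. By Lemma~\ref{contour}(a), the functions
\[
F_j=\zeta_j\int_0^1t^{n-1}e^{-t\xi\cdot\zeta}\bigl(f(z+t\zeta)-f(z)\bigr)\,dt
\]
are holomorphic in $(\xi,\zeta)$ near the contour. They satisfy
\[
\sum_j\frac{\partial F_j}{\partial\zeta_j}=e^{-\xi\cdot\zeta}\bigl(f(z+\zeta)-f(z)\bigr).
\]
So \eqref{div1} gives
\[
P_hf(z)-f(z)P_h1(z)=-\pi^{-n}\int\sum_{j,k}\frac{\partial m_h}{\partial\bar\xi_k}F_jJ_{jk}\,dV .
\]
By \eqref{symbol}, Lemma~\ref{contour}(c) and \eqref{gain}, it follows that
\begin{equation}\label{kernel}
|P_hf(z)-f(z)P_h1(z)|\leq C\int|f(z+t\zeta(z,\xi))-f(z)|\,d\mu_h(\xi,t),
\end{equation}
where $\mu_h$ is the measure on $\cx^n\times[0,1]$ given by
\[
d\mu_h=h\Lambda^{\alpha-n}e^{-ch\Lambda^\alpha}\,t^{n-1}(1+t\Lambda)^{-n-2}\,dt\,dV(\xi).
\]
This measure does not depend on $z$. Integrating first in $t$, we find
\[
\int d\mu_h\leq C\int_1^\infty hx^\alpha e^{-chx^\alpha}\frac{dx}x\leq C,\qquad
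\int t\,d\mu_h\leq Ch\int_1^\infty x^{\alpha-2}\,dx\leq Ch .
\]
So the measures $\mu_h$ have bounded mass and concentrate at $t=0$.

If $f\in\A(\Dc)$, then $f(z+t\zeta)\to f(z)$ uniformly in $(z,\xi)$ as $t\to0$. If $f\in L^p(D)$, the convergence holds in $L^p(D)$, uniformly in $\xi$. This follows from Lemma~\ref{contour}(a) and the density of $\mathcal C(\Dc)$ in $L^p(D)$. By \eqref{kernel}, Minkowski's inequality and Step 2, we have $P_hf\to f$ in the respective norm.

\emph{Step 4: correction.} Kohn's theorem (\cite{Ko}, \cite[Theorem 6.1.1]{CS}) says that on a smoothly bounded pseudoconvex domain, $\dbar$ maps $\mathcal C^\infty(\Dc)$ onto the $\dbar$-closed $(0,1)$-forms that are smooth on $\Dc$. By Step 1 and the open mapping theorem, there are functions $w_h\to0$ in $\mathcal C^\infty(\Dc)$ with $\dbar w_h=\dbar P_hf$. Then $P_hf-w_h\in\A^\infty(\Dc)$, and $P_hf-w_h\to f$.\qed

\section{Proofs of Theorems~\ref{smooth} and~\ref{mergelyan}}\label{proofs}

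\subsection{Functions}
Theorem~\ref{smooth} follows from Theorems~\ref{good}, \ref{jets} and~\ref{criterion}, applied in that order.

Suppose now that $\Dc$ is $s$-H-convex. Extend $f\in\A^\infty(\Dc)$ smoothly to $\cx^n$. Then $\dbar f=O(\eps^N)$ on $\Omega_\eps$ for every $N$. H\"ormander's theorem gives $g_\eps$ with $\dbar g_\eps=\dbar f$ on $\Omega_\eps$ and $\|g_\eps\|_{L^2}=O(\eps^N)$. Interior estimates on balls of radius $\eps^s$ show that $g_\eps\to0$ uniformly on $\Dc$. Hence $f$ is the uniform limit of $f-g_\eps\in\Oh(\Dc)$. Together with Theorem~\ref{smooth}, this proves $A_1$.

\subsection{Sections}
The passage to maps follows Poletsky \cite[\S4]{Po}. Let $f\in\A(\Dc,X)$ be a section of a holomorphic submersion $\phi:X\to\cx^n$. Near a boundary point with inner normal $\nu$, the translates $z\mapsto f(z+t\nu)$ approximate $f$ as $t\downarrow0$. By Proposition~\ref{poletsky}, the graph of $f$ has a Stein neighborhood. Its intersection with the closed submanifold $\{(z,x):z=\phi(x)\}\cong X$ is a Stein neighborhood $V$ of $f(\Dc)$ in $X$.

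Embed $V$ as a closed submanifold of some $\cx^N$, and choose a holomorphic retraction of a neighborhood onto it. By $A_1$ we can approximate $f$ by maps in $\Oh(\Dc,\cx^N)$. Adding a small polynomial map restores the values on $\mathcal P$. After retracting, we obtain $g\in\Oh(\Dc,V)$, as close to $f$ as we wish, with $g=f$ on $\mathcal P$.

It remains to turn $g$ into a section. By Cartan's Theorem B there are holomorphic vector fields $Y_1,\dots,Y_n$ on $V$ with $d\phi(Y_j)=\partial/\partial z_j$. Let $\Theta(z,x)$ be the point reached from $x$ by following the flows of $Y_1,\dots,Y_n$ in turn, for the complex times $z_j-\phi_j(x)$. The map $\Theta$ is holomorphic near the graph of $f$, and
\[
\phi(\Theta(z,x))=z,\qquad\Theta(\phi(x),x)=x .
\]
So $z\mapsto\Theta(z,g(z))$ is a holomorphic section near $\Dc$. It is close to $f$ and agrees with $f$ on $\mathcal P$. This proves $A_3$, and hence Theorem~\ref{mergelyan}.\qed

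\begin{proof}[Proof of Corollary~\ref{cor}]
A locally convexifiable domain with no analytic discs in its boundary has Catlin's property $(P)$; see \cite{Si2,FS}. If a smooth bounded pseudoconvex domain has property $(P)$, or a defining function that is plurisubharmonic on the boundary, then it has a defining function $\rho$ such that $\{\rho<\eps\}$ is pseudoconvex for all small $\eps\geq0$. These results are due to Sibony and to Forn\ae ss and Herbig, respectively; see \cite[\S1]{Sa}. In both cases $\Dc$ is $s$-H-convex.
\end{proof}

\subsection{The worm}\label{worm}
We check that the hypothesis on $\Dc$ cannot be dropped from Theorem~\ref{mergelyan}. Let $\eta$ be a smooth even convex function that vanishes exactly on $[-\beta,\beta]$ and equals $\exp(-1/(|x|-\beta))$ just outside this interval. Put $x=\log|z|^2$ and
\[
D=\{(z,w):|w-e^{ix}|^2<1-\eta(x)\}.
\]
For large $\beta$, property $A_1$ fails on $\Dc$ (see \cite{DF1,FFW}). The boundary is strictly pseudoconvex outside the annulus $\{w=0,\ |x|\leq\beta\}$. So we need only convexify $D$ near a point $(z_0,0)$ of this annulus.

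In the local coordinate $w_1=we^{-2i\log z}$, the domain is given by $2\re w_1>g|w_1|^2+\eta/g$, where $g=e^{-2\arg z}$ is strictly subharmonic. If $z_0$ is on the inner circle, use $1/z$ as the first coordinate. Choose a holomorphic polynomial $p$ with
\[
g/2+\re p=1+c|z-z_0|^2+O(|z-z_0|^3),
\]
and define $w_2$ by $w_1=w_2+p(z)w_2^2$. With $t=\im w_2$, the domain becomes
\[
\re w_2>t^2a(z,t)+\eta(x)\,b(z,t),
\]
where $a$ and $b$ are smooth and positive, and $a(z,0)=g/2+\re p$.

Near $(z_0,0)$ the real Hessian of $t^2a$ is at least $dt^2$. This settles the interior points of the annulus. At an edge, $|x|$ has positive Hessian along the bounding circle, and $\eta=o(|\eta'|)$ and $\eta'=o(\eta'')$. It follows that the Hessian of $\eta b$ is at least $-dt^2$. So the right side is convex near $(z_0,0)$.

\section{A Problem}\label{problem}

\emph{Let $D$ be an arbitrary smoothly bounded pseudoconvex domain. Can the $\dbar$-equation be solved to infinite order along $M_D$?}

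By Theorem~\ref{criterion} and \S\ref{proofs}, a positive answer would extend Theorems~\ref{smooth} and~\ref{mergelyan} to all such domains. It would be enough to treat the single form $\dbar\log(\xi\cdot\nn(z))$. The construction of \S\ref{tubes} does not apply in this generality, since it needs local coordinates in which the complex tangent hyperplanes do not enter $D$.

\begin{thebibliography}{99}

\bibitem{BR} F. Beatrous and R. M. Range, On holomorphic approximation in weakly pseudoconvex domains, \emph{Pacific J. Math.} 89 (1980), 249--255.

\bibitem{Ch} D. Chakrabarti, Sets of approximation and interpolation in $\cx$ for manifold-valued maps, \emph{J. Geom. Anal.} 18 (2008), 720--739.

\bibitem{CS} S.-C. Chen and M.-C. Shaw, \emph{Partial Differential Equations in Several Complex Variables}, AMS/IP, 2001.

\bibitem{Cho} S. Cho, On the Mergelyan approximation property on pseudoconvex domains in $\cx^n$, \emph{Proc. Amer. Math. Soc.} 126 (1998), 2285--2289.

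\bibitem{DF1} K. Diederich and J. E. Forn\ae ss, Pseudoconvex domains: an example with nontrivial Nebenh\"ulle, \emph{Math. Ann.} 225 (1977), 275--292.

\bibitem{DF2} K. Diederich and J. E. Forn\ae ss, Support functions for convex domains of finite type, \emph{Math. Z.} 230 (1999), 145--164.

\bibitem{DDF} B. Drinovec Drnov\v sek and F. Forstneri\v c, Approximation of holomorphic mappings on strongly pseudoconvex domains, \emph{Forum Math.} 20 (2008), 817--840.

\bibitem{Du} A. Dufresnoy, Sur l'op\'erateur $d''$ et les fonctions diff\'erentiables au sens de Whitney, \emph{Ann. Inst. Fourier} 29 (1979), 229--238.

\bibitem{FFW} J. E. Forn\ae ss, F. Forstneri\v c and E. F. Wold, Holomorphic approximation: the legacy of Weierstrass, Runge, Oka--Weil, and Mergelyan, in \emph{Advancements in Complex Analysis}, Springer, 2020; arXiv:1802.03924.

\bibitem{FN} J. E. Forn\ae ss and A. Nagel, The Mergelyan property for weakly pseudoconvex domains, \emph{Manuscripta Math.} 22 (1977), 199--208.

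\bibitem{Fo} F. Forstneri\v c, Mergelyan's and Arakelian's theorems for manifold-valued maps, \emph{Mosc. Math. J.} 19 (2019), 465--484.

\bibitem{FS} S. Fu and E. J. Straube, Compactness in the $\dbar$-Neumann problem, in \emph{Complex Analysis and Geometry}, de Gruyter, 2001; arXiv:math/9912122.

\bibitem{Ho} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, third edition, North-Holland, 1990.

\bibitem{Ko} J. J. Kohn, Global regularity for $\dbar$ on weakly pseudo-convex manifolds, \emph{Trans. Amer. Math. Soc.} 181 (1973), 273--292.

\bibitem{Mc} J. D. McNeal, Estimates on the Bergman kernels of convex domains, \emph{Adv. Math.} 109 (1994), 108--139.

\bibitem{Po} E. A. Poletsky, Stein neighborhoods of graphs of holomorphic mappings, \emph{J. Reine Angew. Math.} 684 (2013), 187--198.

\bibitem{Sa} S. \c Sahuto\u glu, Strong Stein neighborhood bases, arXiv:0705.0507.

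\bibitem{Si1} N. Sibony, Un exemple de domaine pseudoconvexe r\'egulier o\`u l'\'equation $\dbar u=f$ n'admet pas de solution born\'ee pour $f$ born\'ee, \emph{Invent. Math.} 62 (1980), 235--242.

\bibitem{Si2} N. Sibony, Une classe de domaines pseudoconvexes, \emph{Duke Math. J.} 55 (1987), 299--319.

\bibitem{SS} L. Simon and B. Stens\o nes, An example on $s$-H-convexity in $\cx^2$, arXiv:1807.10185.

\bibitem{Sj} J. Sj\"ostrand, Singularit\'es analytiques microlocales, \emph{Ast\'erisque} 95 (1982).

\bibitem{We} S. M. Webster, On the reflection principle in several complex variables, \emph{Proc. Amer. Math. Soc.} 71 (1978), 26--28.

\end{thebibliography}
\end{document}
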